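\documentclass[preprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Quadrupole mode of a trapped two-channel Fermi gas beyond perturbation theory in the Feshbach coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the radial quadrupole frequency of a molecular condensate coupled to a trapped Fermi sea by a narrow Feshbach resonance. The gas is dilute, and the induced pairing gap may have any ratio to the trap level spacing. At the onset of the crossover we obtain the frequency and the damping as one explicit integral. The coupling raises the frequency while the gap is below half the mode energy, and lowers it when the gap is large. In the bulk of the crossover we show that the frequency exceeds the hydrodynamic value $\sqrt2\omega_r$ and is a nondecreasing function of the coupling. The dominant line of the cloud switches to $2\omega_r$ while most atoms are still bound in molecules, at a detuning that scales with the atom number as $N^{7/20}$.
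\end{abstract}

\maketitle

Shape oscillations distinguish the dynamical regimes of a trapped gas without reference to its equation of state \cite{Book}. The radial quadrupole mode has the frequency $\omega_q=\sqrt2\omega_r$ in a hydrodynamic superfluid \cite{Stringari} and $2\omega_r$ in an ideal gas, $\omega_r$ being the radial trap frequency. A Fermi gas passes from one regime to the other as it is tuned from a Bose-Einstein condensate (BEC) of molecules to a weakly paired Bardeen-Cooper-Schrieffer (BCS) state. In $^6$Li this passage is abrupt, and it is preceded by a drop of $\omega_q$ below $\sqrt2\omega_r$ \cite{Altmeyer}.

Pair breaking was proposed early as a cause of such anomalies \cite{Combescot}. The effect of quasiparticles on the mode has been computed numerically for a single scattering channel \cite{Grasso,Urban}. Ohashi and Griffin did so for two channels without molecular repulsion, and found that the pair continuum pushes the mode down \cite{Ohashi}. Collisionless Bose-Fermi mixtures without conversion were treated in Refs.~\cite{Liu,Schaeybroeck}. Our starting point is the work of S.~V.~Andreev \cite{Source}, who described the molecular core and the atomic shell of a two-channel gas as coupled oscillators. For small detuning $\delta$ he proposed a downshift of first order in the Feshbach coupling $\alpha$. He placed the jump at twice the Fermi energy, where the molecules run out, and left the intermediate detunings open.

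Here we solve this problem without expanding in $\alpha$, using the gas parameter as the small quantity. We first express the shift through the stress response of the atoms. We then treat the thin shell considered in Ref.~\cite{Source}, and the opposite case of a small core. In a dilute gas the latter covers all but a vanishing part of the crossover. The results revise the sign of the shift, its dependence on $\alpha$ and the position of the jump. Detailed derivations are in the Supplemental Information (SI).

We use the two-channel Hamiltonian \cite{Gurarie,Source}
\begin{equation}
\label{H}
\begin{split}
\hat H=\int d\bm r\Big\{&\sum_{\sigma=\uparrow,\downarrow}\hat\Psi_\sigma^\dagger\Big[-\frac{\hbar^2\nabla^2}{2m}+V+g_{FB}|\Psi_B|^2\Big]\hat\Psi_\sigma
+\Psi_B^*\Big[-\frac{\hbar^2\nabla^2}{4m}+2V+\bar\delta\Big]\Psi_B\\
&+\frac g2|\Psi_B|^4-\alpha\big(\hat\Psi_\uparrow^\dagger\hat\Psi_\downarrow^\dagger\Psi_B+\mathrm{H.c.}\big)\Big\}
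\end{split}
\end{equation}
at zero temperature, with $V=m(\omega_r^2r_\perp^2+\omega_z^2z^2)/2$ and $g=2\pi\hbar^2a_{BB}/m>0$. The bare detuning $\bar\delta$ renormalizes to $\delta$. As in Ref.~\cite{Source}, the molecular field $\Psi_B=\sqrt{n_B}\,e^{i\varphi}$ is classical. We omit the background attraction between atoms. The pairing it produces, to which the shift of Ref.~\cite{Source} is proportional, is exponentially small in a dilute gas. The atoms are then paired by the potential $\Delta(\bm r)=\alpha\sqrt{n_B(\bm r)}$, whose central value we call $\Delta_0$.

Let $\mu$ be the chemical potential of the atoms and $\mu_B=2\mu-\delta$. We take the limit of a large cloud, $\hbar\omega_r/\mu_B\to0$ and $\hbar\omega_r/\delta\to0$, at fixed but arbitrary $\Delta_0/\hbar\omega_r$. The ratios $\omega_z/\omega_r$ and $g_{FB}/g$ are also fixed. The equilibrium densities are then independent of $\alpha$. The local Fermi energy at the edge of the condensate is $\delta/2$. With $k_0=\sqrt{m\delta}/\hbar$ and the density of states per spin $\mathcal N=mk_0/2\pi^2\hbar^2$, the gas parameter is
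\begin{equation}
\epsilon=g\mathcal N=k_0a_{BB}/\pi\ll1 .
\end{equation}
To leading order $gn_B=\mu_B-2V$, and the core has the radius $R_B=(\mu_B/m\omega_r^2)^{1/2}$.

At $\epsilon=0$ the mode is a volume-preserving deformation of the condensate. We apply the corresponding scaling transformation \cite{Castin,Kagan} to both channels at once:
\begin{equation}
\label{Scaling}
\hat\Psi_\sigma=\hat\psi_\sigma(e^{-u}x,e^uy,z,t)\,e^{i\Phi},\qquad
\Psi_B=\sqrt{n_B(e^{-u}x,e^uy,z)}\;e^{2i\Phi},
\end{equation}
where $\Phi=m\dot u(t)(x^2-y^2)/2\hbar$. Every interaction in Eq.~\eqref{H} is invariant, including the Feshbach term. At the frequency $\sqrt2\omega_r$ the inertial force cancels the deformation of the trap. The atoms are left with the perturbation $-u\hat\Pi$, where $\hat\Pi=\sum(p_x^2-p_y^2)/m$ is their shear stress. Write the susceptibility of $\hat\Pi$ in the frozen condensate as
\begin{equation}
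\label{Chi}
\chi(\omega)=\int_0^\infty\frac{\Omega^2\,d\rho(\Omega)}{\Omega^2-(\omega+i0)^2},\qquad d\rho\geq0 .
\end{equation}
Its total weight is $\int d\rho=4T_\perp$ for every $\alpha$, where $T_\perp$ is the radial kinetic energy of the atoms. To first order in $\epsilon$, at any fixed $\delta/\mu_B$, we find (SI, Sec.~II)
\begin{equation}
\label{General}
\omega_q^2=2\omega_r^2\Big[1+\frac1M\int_0^\infty\frac{d\rho(\Omega)}{2\omega_r^2-\Omega^2+i0}\Big].
\end{equation}
Here $M=m\int(n_F+2n_B)r_\perp^2d\bm r$, and $n_F$ is the density of atoms of both spins. Thus the coupling only redistributes a fixed weight. Weight below the mode raises its frequency and weight above lowers it.

Consider first the onset of the crossover, $0<\delta\ll\mu_B$, with $\kappa\equiv2g_{FB}/g-1>0$. This is the regime of Ref.~\cite{Source}, where $\kappa\approx5$. The $N_F$ atoms form a thin shell in a wedge-shaped potential at the surface of the condensate \cite{Molmer}. Compared with $\omega_r$, they bounce quickly across the shell and drift slowly along it. An atom at the Fermi level with bounce energy $w^2\delta/2$, $0<w<1$, therefore feels the averaged gap $w\Delta_*$, where
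\begin{equation}
\label{DeltaStar}
\Delta_*=\frac{\pi\alpha}{4(1+\kappa)}\sqrt{\frac{\delta}{\kappa g}} .
\end{equation}
This reduces Eq.~\eqref{General} to a BCS problem with a constant gap. To leading order in $\delta/\mu_B$, at any fixed $\xi=\sqrt2\hbar\omega_r/2\Delta_*$, the result is (SI, Sec.~III)
\begin{equation}
\label{Shell}
\omega_q^2=2\omega_r^2\Big[1+\frac{A+3B}{3}\,\frac{N_F\delta}{N\mu_B}\,F(\xi)\Big],\qquad
F(\xi)=\int_0^1P(w)\big[1-L(\xi/w)\big]dw ,
\end{equation}
with the normalized weight
\begin{equation}
\label{P}
P(w)=\frac{35w^2}{64}\,\frac{A(59w^4-78w^2+27)+72B(1-w^2)^2}{A+3B}
\end{equation}
and the standard BCS function
\begin{equation}
\label{L}
L(x)=\frac{\arcsin x}{x\sqrt{1-x^2}}\quad(x<1),\qquad
L(x)=\frac{i\pi/2-\operatorname{arccosh}x}{x\sqrt{x^2-1}}\quad(x>1).
\end{equation}
The constants $A=\langle\sin^4\theta\rangle$ and $B=\langle\cos^2\theta\rangle$ are averages over the surface of the core with the weight $dS/|\nabla V|$, where $\theta$ is the angle between the normal and the $z$ axis. A long cigar has $A=1$, $B=0$, and a sphere has $A=8/15$, $B=1/3$.

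At $\alpha=0$ one has $F=1$, so the repulsion alone already raises the frequency. For all $\xi>1$, Eq.~\eqref{L} gives $\operatorname{Re}L(\xi/w)<0$ and hence $\operatorname{Re}F>1$. As long as $2\Delta_*<\sqrt2\hbar\omega_r$, the Feshbach coupling raises the frequency further. It also damps the mode. The two asymptotes are
\begin{subequations}
\label{Asym}
\begin{align}
F&\simeq1+\frac{4A+9B}{9(A+3B)}\,\frac{\ln\xi+\mathrm{const}-i\pi/2}{\xi^2},&&\xi\gg1,\\
F&=-\tfrac{14}{3}\,\xi^2+O(\xi^3),&&\xi\ll1,
\end{align}
\end{subequations}
with a real constant. Weak coupling thus gives an upshift proportional to $\alpha^2\ln(1/\alpha)$. A downshift growing with the detuning does occur, as Ref.~\cite{Source} anticipated. However, it is proportional to $\delta^{5/2}/\alpha^2$ and cannot be reached by an expansion in $\alpha$.

We turn to the detunings left open in Ref.~\cite{Source}. Let $E_F=\hbar(3N\omega_r^2\omega_z)^{1/3}=\hbar^2k_F^2/2m$, $\zeta=5k_Fa_{BB}/2$ and $Y=\mu/E_F$. Denote by $s$ the ratio of $R_B$ to the radius of the Fermi sea, and by $\eta=n_F/2n_B$ the ratio of the mass densities at the center. For $s\ll1$ (SI, Sec.~I),
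\begin{equation}
\label{Params}
s^2=\frac{\zeta^{2/5}(1-Y^3)^{2/5}}{4Y},\qquad
\eta=\frac{8}{15\pi}\,\frac{\zeta^{3/5}Y^{3/2}}{(1-Y^3)^{2/5}},\qquad Y\simeq\frac{\delta}{2E_F}.
\end{equation}
Hence $s\to0$ in the dilute limit at every fixed $0<\delta/2E_F<1$. We take $s\to0$ without assuming that $\eta$ is small, so that the shift may be large.

An atom with the Fermi velocity $v=\hbar k_0/m$ now crosses the core along a straight line, in a time of order $s/\omega_r$. The coupling enters through
\begin{equation}
\lambda=\Delta_0R_B/\hbar v ,
\end{equation}
which we keep fixed and arbitrary. During one passage the condensate is at rest. The atoms therefore contribute a static energy $\mathcal E[\varphi]$, quadratic in the phase of the condensate. Retardation, which is responsible for damping, is smaller by a factor of order $s$. The frequency is given by
\begin{equation}
\label{Rayleigh}
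\omega_q^2=\min_\varphi\frac{(\hbar^2/4m)\int n_B|\nabla\varphi|^2d\bm r+\mathcal E[\varphi]}{(\hbar^2/2g)\int|\varphi|^2d\bm r},
\end{equation}
where the integrals run over the core and $\varphi$ has angular momentum $l_z=2$.

The functional $\mathcal E$ is nonlocal. In Sec.~IV of the SI we sum it to all orders in $\alpha$ and write it as a variance. For every nonconstant $\varphi$ this gives
\begin{equation}
\label{Bounds}
0<\mathcal E[\varphi]<\mathcal E_L[\varphi]\equiv\frac{\hbar^2n_F}{8m}\int|\nabla\varphi|^2d\bm r ,
\end{equation}
and $\mathcal E$ tends to the London energy $\mathcal E_L$ as $\lambda\to\infty$. In Sec.~V we show that $\mathcal E[\varphi]$ is a nondecreasing function of $\alpha$. Without $\mathcal E$, the minimum in Eq.~\eqref{Rayleigh} equals $2\omega_r^2$ and is attained only on $\varphi_0=(x+iy)^2$. For this function, $\mathcal E_L$ is $7\eta/2$ times the first term in the numerator. Defining $h(\lambda)=\mathcal E[\varphi_0]/\mathcal E_L[\varphi_0]$, we obtain our main result:
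\begin{equation}
\label{Main}
2<\frac{\omega_q^2}{\omega_r^2}\leq2+7\eta\,h(\lambda)<2+7\eta,\qquad
\omega_q(\alpha')\geq\omega_q(\alpha)\ \text{ for }\alpha'>\alpha .
\end{equation}
It holds for all $\eta>0$ and $\lambda>0$. In the bulk of the crossover the Feshbach coupling cannot lower the molecular frequency. The atoms add phase stiffness to the core, while they add almost nothing to its compressibility.

To first order in $\eta$, the middle inequality in Eq.~\eqref{Main} is an equality. The function $h$ grows from $0$ to $1$, and in a spherical trap $h\simeq32\lambda^2/225$ at small $\lambda$. Section~VI of the SI gives this coefficient for any aspect ratio. For $k_Fa_{BB}=0.01$ and $Y=0.8$, the leading-order upshift at strong coupling is about $3\%$. At $\lambda\to\infty$, the inequality $|\nabla\varphi|^2\geq4|\varphi|^2/R_B^2$ also gives
\begin{equation}
2+2\eta\leq\omega_q^2/\omega_r^2\leq2+7\eta .
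\end{equation}
As a strongly coupled core is depleted, its frequency therefore rises continuously through $2\omega_r$, at some $\eta$ between $2/7$ and $1$.

A jump appears if one follows the strongest line in the quadrupole moment of the whole cloud. For $s\to0$ and $\eta\ll s$ the two components oscillate independently, because a vanishing fraction of the atomic orbits meets the core. After a small trap anisotropy is switched off, the relative amplitude of an ideal gas at $2\omega_r$ is half that of a condensate at $\sqrt2\omega_r$ \cite{Altmeyer,Source}. Let $M_F$ and $M_B$ be the atomic and molecular parts of $M$. The amplitudes of the two lines are then in the ratio
\begin{equation}
\label{Ratio}
\frac{M_F}{2M_B}=\frac{7Y^4}{4\zeta^{2/5}(1-Y^3)^{7/5}} .
\end{equation}
This ratio increases monotonically with $Y$. For $\zeta\to0$ it passes through unity at
\begin{equation}
\label{Critical}
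\delta_c\simeq2E_F\Big(\frac47\Big)^{1/4}\Big(\frac{5k_Fa_{BB}}2\Big)^{1/10}\propto N^{7/20}.
\end{equation}
At this point $s\sim\zeta^{3/20}$ and $\eta\sim s^5$, so the assumptions are met. The fraction of unbound atoms is only $Y^3\sim\zeta^{3/10}$. The atoms dominate the signal this early because their cloud is much wider than the core.

In summary, Eqs.~\eqref{Shell} and \eqref{Rayleigh} determine the quadrupole frequency of the dilute two-channel gas from weak to strong proximity pairing. A well-paired thin shell lowers the frequency, and an extended Fermi sea raises it. The apparent jump is an exchange of weight between two coexisting lines. These results are asymptotic statements about the classical-field model \eqref{H}, and their corrections vanish only as small powers of $k_Fa_{BB}$. For $\delta\sim\mu_B$, a window of relative width $\zeta^{2/5}$, we have derived Eq.~\eqref{General} but not evaluated it. We also do not claim to explain the data of Ref.~\cite{Altmeyer}. They were taken at a broad resonance, for which the parameters listed in Ref.~\cite{Source} give $\Delta_0\sim10^2\mu$. A test of our predictions requires a narrow resonance and, preferably, separate images of atoms and molecules.

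\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Information}\end{center}

\section{Density profiles across the crossover}

The Feshbach term adds a potential of order $\alpha^2\mathcal N=\epsilon\Delta_0^2/\mu_B$, up to a logarithm, to the equation for $\Psi_B$. In a large cloud this is negligible compared with $\mu_B$ and $\delta$. The profiles are therefore those of the Thomas-Fermi theory at $\alpha=0$. Let $\mathcal V$ be the volume of the core and $\bar\omega=(\omega_r^2\omega_z)^{1/3}$. To leading order in $\epsilon$ \cite{Book},
\begin{equation}
\label{SB}
N_B=\frac{2\mathcal V\mu_B}{5g},\qquad
\mu_B=\frac{\hbar\bar\omega}2\Big(15N_Ba_{BB}\sqrt{2m\bar\omega/\hbar}\Big)^{2/5},\qquad
M_B\omega_r^2=\tfrac47N_B\mu_B .
\end{equation}

Measure the potential $U$ of the atoms from its value at the surface of the core. Then $U=V-\mu_B/2$ outside, and
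\begin{equation}
\label{SU}
U=\kappa(\mu_B/2-V)=\kappa gn_B/2
\end{equation}
inside. For $\kappa>0$ and $\delta\ll\mu_B$ the atoms fill the layer $U<\delta/2$. Its volume element is $3\mathcal V(1+1/\kappa)\,dU/\mu_B$, and $n_F=\tfrac23\mathcal N\delta\,(1-2U/\delta)^{3/2}$. With $N\simeq2N_B$ this gives
\begin{equation}
\label{SNF}
\frac{N_F}N=\frac{1+\kappa}{2\kappa}\,\epsilon\,\frac{\delta^2}{\mu_B^2}.
\end{equation}
Since $N_F\propto(\delta/2)^{5/2}$, the total density of states of the shell is $D=5N_F/\delta$.

For $\mu_B\ll\mu$ the core hardly disturbs the Fermi sea. Then $N_F=NY^3$, $M_F\omega_r^2=N_F\mu/2$ and $n_F(0)=k_F^3Y^{3/2}/3\pi^2$. Inserting $2N_B=N(1-Y^3)$ in Eq.~\eqref{SB}, we find
\begin{equation}
\mu_B=\tfrac12E_F\,[\zeta(1-Y^3)]^{2/5}.
\end{equation}
The relations $s^2=\mu_B/2\mu$ and $n_B(0)=\mu_B/g$ now give Eqs.~\eqref{Params} and \eqref{Ratio}. They also give $\epsilon\simeq3\eta s^2$.

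\section{The frequency shift and the stress response}

Integrating out the atoms adds a term of order $\epsilon$ to the linearized equations of the condensate. The frequency $\sqrt2\omega_r$ is a simple eigenvalue in the sector $l_z=2$. Its first-order shift is therefore obtained by evaluating the action on any trial motion that differs from the true mode by $O(\epsilon)$. We use Eq.~\eqref{Scaling}, with $n_B$ the exact equilibrium profile. As usual, the expansion applies where the response of the atoms is smooth at the mode frequency.

A scaling $x\to bx$, with its quadratic phase, turns the one-body Hamiltonian into $p_x^2/2mb^2+m(\omega_r^2b^2+b\ddot b)x^2/2$ \cite{Castin,Kagan}. We set $b=e^{u}$ for $x$ and $b=e^{-u}$ for $y$, and drop the quantum pressure of the molecules. To second order in $u$,
\begin{equation}
\hat H_u=\hat H_0-u\hat\Pi+2u^2T_\perp+(\ddot u+2\omega_r^2u)\hat Q+\tfrac12M(2\omega_r^2u^2+2u\ddot u+\dot u^2),
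\end{equation}
where $\hat Q=\sum m(x^2-y^2)/2$ is summed over the atoms. Such strain transformations also underlie the Kubo formulas for viscosity \cite{Bradlyn}. Variation with respect to $u$ gives
\begin{equation}
M(\ddot u+2\omega_r^2u)+4T_\perp u-\langle\hat\Pi\rangle+(\partial_t^2+2\omega_r^2)\langle\hat Q\rangle=0 .
\end{equation}
Each term that originates from $\hat Q$ is an atomic response, of order $\epsilon$, multiplied by $\omega^2-2\omega_r^2=O(\epsilon)$. To first order, therefore,
\begin{equation}
\label{SDisp}
M(\omega_q^2-2\omega_r^2)=4T_\perp-\chi(\sqrt2\omega_r).
\end{equation}

For constant $u$, the terms $-u\hat\Pi+2u^2T_\perp$ amount to the substitution $(p_x,p_y)\to(e^{-u}p_x,e^up_y)$. It preserves the volume in momentum space and hence the semiclassical energy, in which shell oscillations are averaged out. The thermodynamic susceptibility is thus $\int d\rho=4T_\perp$, including any weight at $\Omega=0$. Equations \eqref{Chi} and \eqref{SDisp} then give Eq.~\eqref{General}.

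As a check, take $\alpha=g_{FB}=0$. On harmonic orbits, half of the weight of $\Pi$ lies at $\Omega=0$ and half at $\Omega=2\omega_r$. The two halves cancel in Eq.~\eqref{General}, as they must for decoupled components.

\section{Response of the thin shell}

Let $\bm n$ be the normal to the surface and $f=|\nabla V|$. By Eq.~\eqref{SU}, the potential has the slope $f$ outside and $\kappa f$ inside. An atom with bounce energy $e=w^2\delta/2$ has the period $2\sqrt{2me}\,(1+1/\kappa)/f$, of which it spends the fraction $1/(1+\kappa)$ inside. There the pair potential is a semicircular function of time, with the maximum $\alpha\sqrt{2e/\kappa g}$. Its mean is $\pi/4$ of the maximum, so the average over the period is $w\Delta_*$, with $\Delta_*$ given by Eq.~\eqref{DeltaStar}. The number of states is proportional to the period. The Fermi surface therefore has the distribution $3w^2dw$ in $w$ and the weight $dS/f$ in position.

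The bounce frequency is at least of order $\omega_r\sqrt{\mu_B/\delta}$. The motion along the surface changes $e$, $\bm n$ and the tangential momentum at a rate of order $\omega_r\sqrt{\delta/\mu_B}$. For $\delta/\mu_B\to0$ at fixed $\xi$, these variables are frozen, and pairing acts within each subband of the bounce motion \cite{Anderson}. Transitions between subbands have $\Omega\gg\omega_r$. Their contribution to Eq.~\eqref{General} is smaller by a factor $\delta/\mu_B$.

Within a subband, $\hat\Pi$ acts through its average $\bar\Pi$ over the bounce. Let $E=(\varepsilon^2+w^2\Delta_*^2)^{1/2}$ be the quasiparticle energy. The amplitude for creating a pair of quasiparticles is $\bar\Pi w\Delta_*/E$, so that
\begin{equation}
\chi_{\rm intra}(\omega)=D\Big\langle\bar\Pi^2\int_{-\infty}^\infty\frac{2w^2\Delta_*^2\,d\varepsilon}{E[4E^2-\hbar^2(\omega+i0)^2]}\Big\rangle
=D\Big\langle\bar\Pi^2L\Big(\frac{\hbar\omega}{2w\Delta_*}\Big)\Big\rangle .
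\end{equation}
The substitution $\varepsilon=w\Delta_*\sinh t$ gives $L(x)=\int_0^\infty dt/(\cosh^2t-x^2-i0)$, which is Eq.~\eqref{L}. Since $L(0)=1$, Eq.~\eqref{General} becomes
\begin{equation}
\label{SShift}
M(\omega_q^2-2\omega_r^2)=D\big\langle\bar\Pi^2[1-L(\xi/w)]\big\rangle .
\end{equation}

It remains to average $\bar\Pi^2$ at fixed $w$. Put $\mathsf Q=\mathrm{diag}(1,-1,0)$ and $q=\bm n\cdot\mathsf Q\bm n$. The restriction of $\mathsf Q$ to the tangent plane has the trace $-q$, and its square has the trace $2\cos^2\theta+q^2$. Its eigenvalues are thus $-q/2\pm(\cos^2\theta+q^2/4)^{1/2}$. The virial theorem gives $\overline{p_n^2}=m\delta w^2/3$, and the tangential momentum obeys $p_t^2=m\delta(1-w^2)$. With $\beta$ the direction of $\bm p_t$ in the tangent plane,
\begin{equation}
\frac{\bar\Pi}\delta=q\Big(\frac{5w^2}6-\frac12\Big)+(1-w^2)\sqrt{\cos^2\theta+q^2/4}\,\cos2\beta .
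\end{equation}
Averaging over $\beta$ and over the surface, where $\langle q^2\rangle=A/2$, yields
\begin{equation}
\langle\bar\Pi^2\rangle_w=\frac{\delta^2}{144}\big[A(59w^4-78w^2+27)+72B(1-w^2)^2\big].
\end{equation}
Hence $3w^2\langle\bar\Pi^2\rangle_w=\tfrac4{105}(A+3B)\,\delta^2P(w)$. Inserting this, $D=5N_F/\delta$ and $M\omega_r^2=\tfrac27N\mu_B$ in Eq.~\eqref{SShift} gives Eq.~\eqref{Shell}.

The asymptotes \eqref{Asym} follow from $L\simeq1+2x^2/3$ at small $x$, from $L\simeq(i\pi/2-\ln2x)/x^2$ at large $x$, and from
\begin{equation}
\int_0^1P\,dw=1,\qquad\int_0^1\frac{P}{w^2}\,dw=7,\qquad\int_0^1w^2P\,dw=\frac{4A+9B}{9(A+3B)} .
\end{equation}
Equations \eqref{SNF} and \eqref{DeltaStar} give $N_F\delta\propto\delta^{7/2}$ and $\xi^2\propto1/\alpha^2\delta$. The downshift is therefore proportional to $\delta^{5/2}/\alpha^2$.

\section{Phase stiffness supplied by the Fermi sea}

For $\Delta_0\ll\mu$, the Bogoliubov-de Gennes equations reduce to one-dimensional problems on the classical orbits at the Fermi level \cite{AFAndreev}. With $\tau$ the time of flight, each has the Hamiltonian
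\begin{equation}
\label{SAndreev}
\begin{pmatrix}-i\hbar\partial_\tau&\Delta e^{i\varphi}\\ \Delta e^{-i\varphi}&i\hbar\partial_\tau\end{pmatrix}.
\end{equation}
The potential varies across the core by $O(s^2\mu)$, so the orbits are straight there. A passage lasts $t_c\sim s/\omega_r$, and successive passages are separated by times of order $1/\omega_r$ or longer.

Let $\varphi$ vary at an imaginary frequency $i\Omega$ with $\Omega\sim\omega_r$. The second-order action is an integral over $\nu$ of Green functions of \eqref{SAndreev} at the energies $i\hbar(\nu\pm\Omega/2)$. These functions are bounded and decay at least as $e^{-|\nu\pm\Omega/2||\tau-\tau'|}$. For $|\nu|\gg\omega_r$, different passages decouple and $\Omega$ enters only through $\Omega t_c=O(s)$. The range $|\nu|\lesssim\omega_r$ contributes $O(\hbar\omega_r\varphi^2)$ per passage, against $\hbar\varphi^2/t_c$ from the range $|\nu|\sim1/t_c$. At fixed $\lambda$, the action thus tends to the static energy of single passages, with a relative error of order $s$. By analyticity the convergence extends to the upper half-plane of frequency, that is, to the motion over any fixed number of trap periods.

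The compressibility of the atoms and the coupling $g_{FB}$ give corrections of order $\epsilon\simeq3\eta s^2$. The relative oscillation of $\Delta$ is of order $\varphi\hbar\omega_r/\mu_B$. All of these are negligible. Eliminating the density fluctuation $-\hbar\dot\varphi/g$ leaves the Lagrangian
\begin{equation}
\int\Big[\frac{\hbar^2\dot\varphi^2}{2g}-\frac{\hbar^2n_B}{4m}(\nabla\varphi)^2\Big]d\bm r-\mathcal E[\varphi],
\end{equation}
whose lowest $l_z=2$ frequency is Eq.~\eqref{Rayleigh}. Quadratic forms are extended to complex $\varphi$ as Hermitian forms.

We evaluate $\mathcal E$ from the determinant form of the quasiclassical energy \cite{Kosztin}. A directed line, with direction $\hat{\bm k}$ and impact parameter $\bm b$, has the weight $k_0^2\,d^2\hat k\,d^2b/(2\pi)^2$. It contributes the energy $-(\hbar/\pi)\int_0^\infty\ln|\mathcal D_\nu|\,d\nu$, where $\mathcal D_\nu$ is the determinant of \eqref{SAndreev} at the energy $i\hbar\nu$, divided by its value at $\Delta=0$. The ultraviolet logarithm in this integral does not depend on $\varphi$. With $\gamma(\tau)=\Delta/\hbar$, the determinant is $\mathcal D_\nu=f_0(+\infty)$, where
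\begin{equation}
f_0'=\gamma e^{-i\varphi}f_1,\qquad f_1'=-2\nu f_1+\gamma e^{i\varphi}f_0,\qquad (f_0,f_1)(-\infty)=(1,0).
\end{equation}
Iteration gives the absolutely convergent series
\begin{equation}
\label{SSeries}
\mathcal D_\nu=\sum_{n\geq0}\ \int\limits_{\tau_1<\dots<\tau_{2n}}\prod_{j=1}^{2n}\gamma(\tau_j)\,d\tau_j\ e^{-2\nu\int S\,d\tau}\,e^{-iX},\qquad X=\int\varphi'S\,d\tau .
\end{equation}
Here $S(\tau)=1$ on the intervals $(\tau_{2j-1},\tau_{2j})$, and $S=0$ elsewhere.

At $\varphi=0$ all terms are positive, so they define a probability distribution of the paths $S$. It is that of an Ising chain in a field $\nu$. Then $\mathcal D_\nu[\varphi]/\mathcal D_\nu[0]=\langle e^{-iX}\rangle_\nu$, and to second order in $\varphi$
\begin{equation}
\label{SE}
\mathcal E[\varphi]=\frac{\hbar k_0^2}{(2\pi)^3}\int d^2\hat k\,d^2b\int_0^\infty d\nu\,\operatorname{Var}_\nu X .
\end{equation}
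The path with $n=0$ has $X=0$, and those with $n=1$ have $X=\varphi(\tau_2)-\varphi(\tau_1)$. The variance is therefore positive unless $\varphi$ is constant on the chord. This proves the first inequality in Eq.~\eqref{Bounds}.

For the second, write
\begin{equation}
\int_0^\infty\operatorname{Var}_\nu X\,d\nu=\iint C(\tau,\tau')\varphi'(\tau)\varphi'(\tau')\,d\tau\,d\tau',\qquad
C=\int_0^\infty\operatorname{Cov}_\nu[S(\tau),S(\tau')]\,d\nu .
\end{equation}
The process $S$ is a two-state Markov chain. Its flip rates are $r_+=\gamma Z_1/Z_0$ and $r_-=\gamma Z_0/Z_1$, where $Z_j(\tau)$ is the total weight of the continuations of a path with $S(\tau)=j$. For $\tau<\tau'$ it follows that
\begin{equation}
\label{SCov}
\operatorname{Cov}_\nu[S(\tau),S(\tau')]=\operatorname{Var}_\nu S(\tau)\,\exp\Big[-\int_\tau^{\tau'}(r_++r_-)\,d\tau''\Big]\geq0 .
\end{equation}
Equation \eqref{SSeries} also gives $\partial_\nu\langle S(\tau)\rangle_\nu=-2\int\operatorname{Cov}_\nu[S(\tau),S(\tau')]\,d\tau'$, and $\langle S\rangle_\nu\to0$ as $\nu\to\infty$. Let $\Theta_-$ and $\Theta_+$ be the integrals of $\gamma$ before and after $\tau$. The event $S(\tau)=1$ requires an odd number of flips on each side. Consequently,
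\begin{equation}
\label{SRow}
\int C(\tau,\tau')\,d\tau'=\frac12\langle S(\tau)\rangle_{\nu=0}=\frac{\sinh\Theta_-\sinh\Theta_+}{2\cosh(\Theta_-+\Theta_+)}<\frac14 .
\end{equation}
Now use $C\geq0$ and $2\varphi'(\tau)\varphi'(\tau')\leq\varphi'(\tau)^2+\varphi'(\tau')^2$. This gives $\int\operatorname{Var}_\nu X\,d\nu<\frac14\int\varphi'^2d\tau$. Since $\varphi'=v\hat{\bm k}\cdot\nabla\varphi$ and $d^2b\,d\tau=d\bm r/v$, Eq.~\eqref{SE} yields
\begin{equation}
\mathcal E[\varphi]<\frac{\hbar k_0^2v}{24\pi^2}\int(\nabla\varphi)^2d\bm r=\mathcal E_L[\varphi],
\end{equation}
where we used $n_F=k_0^3/3\pi^2$.

Because $r_++r_-\geq2\gamma$, the range of $C$ is at most $1/2\gamma$. As $\lambda\to\infty$ this range shrinks to zero inside the core, and the integral \eqref{SRow} tends to $1/4$. Thus $C\to\frac14\delta(\tau-\tau')$ and $\mathcal E\to\mathcal E_L$.

Finally, the lower bound in Eq.~\eqref{Main} is strict. The eigenvalue $2\omega_r^2$ of the uncoupled condensate is the lowest one with $l_z=2$, because the amplitude $r_\perp^2$ of $\varphi_0$ has no nodes. It is also isolated. If the infimum in Eq.~\eqref{Rayleigh} were $2\omega_r^2$, a normalized minimizing sequence would have a subsequence converging almost everywhere to a multiple of $\varphi_0$, with $\mathcal E\to0$. The variable $X$ depends only on the values of $\varphi$ at the flips, and its variance is half the mean squared difference of two independent copies. Fatou's lemma would then give $\mathcal E[\varphi_0]=0$, in contradiction with Eq.~\eqref{Bounds}.

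\section{Monotonicity in the Feshbach coupling}

Equation \eqref{SAndreev} describes a Dirac fermion with a complex mass. By bosonization \cite{Coleman,Maslov}, its partition function is
\begin{equation}
Z[\varphi]=\Big\langle\exp\int z(\tau)\cos(\vartheta-\varphi)\,d^2x\Big\rangle_0,\qquad z\propto\Delta\geq0 .
\end{equation}
Here $x=(\tau,t)$, the imaginary time $t$ runs over a long interval $\mathcal T$, and $\vartheta$ is a Gaussian field with the action $(8\pi)^{-1}\int(\partial\vartheta)^2d^2x$. The argument below holds for any regularization of this Gaussian measure, and hence when the regularization is removed.

Extend $\varphi$ beyond the chord to a function of compact support in $\tau$, and shift $\vartheta\to\vartheta+\varphi$. To second order in $\varphi$, the energy of the line is
\begin{equation}
\label{SBos}
-\frac\hbar{\mathcal T}\ln\frac{Z[\varphi]}{Z[0]}=\frac\hbar{8\pi}\int\varphi'^2d\tau-\frac\hbar{2\mathcal T}\big\langle J[\vartheta]^2\big\rangle_z,\qquad
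J[\vartheta]=\frac1{4\pi}\int\varphi'\,\partial_\tau\vartheta\,d^2x ,
\end{equation}
where $\langle\cdot\rangle_z$ includes the weight $\exp\int z\cos\vartheta$. It suffices to show that $\langle J^2\rangle_z$ does not increase with $z$. This is a correlation inequality of the type proved by Fr\"ohlich and Park \cite{FP} with the method of Ginibre \cite{Ginibre}. We reproduce the short argument.

The derivative of $\langle J^2\rangle_z$ with respect to $z(x)$ is the covariance of $J^2$ and $\cos\vartheta(x)$. Express it through two copies $\vartheta_\pm=a\pm b$, where $a$ and $b$ are independent and identically distributed under the Gaussian measure. We have
\begin{gather*}
J[\vartheta_+]^2-J[\vartheta_-]^2=4J[a]J[b],\\
\cos\vartheta_+-\cos\vartheta_-=-2\sin a\sin b,\qquad\cos\vartheta_++\cos\vartheta_-=2\cos a\cos b .
\end{gather*}
Expanding the weight $\exp(2\int z\cos a\cos b)$ gives
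\begin{equation}
\frac{\delta\langle J^2\rangle_z}{\delta z(x)}=-\frac4{Z[0]^2}\sum_{n\geq0}\frac{2^n}{n!}\int\prod_{j=1}^nz(x_j)\,d^2x_j\ \Big\langle J[a]\sin a(x)\prod_{j=1}^n\cos a(x_j)\Big\rangle_0^2\leq0 .
\end{equation}
The energy \eqref{SBos} is thus nondecreasing in $\Delta$ on every line, and so is $\mathcal E[\varphi]$. The other terms in Eq.~\eqref{Rayleigh} do not depend on $\alpha$. This proves the monotonicity stated in Eq.~\eqref{Main}.

\section{Evaluation of $h(\lambda)$ at weak coupling}

At small $\lambda$ only the term $n=1$ of Eq.~\eqref{SSeries} contributes to the variance. Integration over $\nu$ gives
\begin{equation}
\mathcal E[\varphi]\simeq\frac{\mathcal N}{8\pi}\iint\Delta(\bm r)\Delta(\bm r')\frac{[\varphi(\bm r)-\varphi(\bm r')]^2}{|\bm r-\bm r'|^3}\,d\bm r\,d\bm r' .
\end{equation}
Map the core linearly onto the unit ball, with coordinate $\bm\varrho$ and Jacobian $\mathcal J=3\mathcal V/4\pi$. Then $\Delta=\Delta_0\sqrt{1-\varrho^2}$, and we may take $\varphi=\bm\varrho\cdot\mathsf Q\bm\varrho$. The direction $\hat{\bm k}$ maps to the unit vector $\bm n$ along $(\omega_r\hat k_x,\omega_r\hat k_y,\omega_z\hat k_z)$. The radial measure $d|\bm r-\bm r'|/|\bm r-\bm r'|$ is unchanged by the map.

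On the chord $\bm\varrho=\bm b+\ell t\bm n$, where $\ell=\sqrt{1-b^2}$ and $|t|<1$,
\begin{equation}
\varphi(t)-\varphi(t')=\ell(t-t')\big[2\bm b\cdot\mathsf Q\bm n+\ell(t+t')\,\bm n\cdot\mathsf Q\bm n\big].
\end{equation}
The cross term in the square is odd and drops out. Therefore
\begin{equation}
\mathcal E\simeq\frac{\mathcal{JN}\Delta_0^2}4\Big\langle\int d^2b\,\big[4(\bm b\cdot\mathsf Q\bm n)^2\ell^5I_0+(\bm n\cdot\mathsf Q\bm n)^2\ell^7I_2\big]\Big\rangle_{\hat{\bm k}},
\end{equation}
where
\begin{equation}
I_j=\iint\sqrt{1-t^2}\sqrt{1-t'^2}\,|t-t'|\,(t+t')^j\,dt\,dt'
=16\int_0^1dq\int_0^qdp\,(2pq)^j(q^2-p^2)^2 .
\end{equation}
The second form follows from $t=\cos(\beta_1+\beta_2)$, $t'=\cos(\beta_1-\beta_2)$, $p=\cos\beta_1$ and $q=\cos\beta_2$. It gives $I_0=64/45$ and $I_2=256/525$.

Averaging over the direction of $\bm b$ and the azimuth of $\bm n$ replaces $4(\bm b\cdot\mathsf Q\bm n)^2$ by $b^2(2n_\perp^2-n_\perp^4)$ and $(\bm n\cdot\mathsf Q\bm n)^2$ by $n_\perp^4/2$. Moreover, $\int b^2\ell^5d^2b=4\pi/63$ and $\int\ell^7d^2b=2\pi/9$. Dividing by $\mathcal E_L=(8\pi/45)\mathcal{JN}\hbar^2v^2/R_B^2$, we obtain
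\begin{equation}
h(\lambda)\simeq\frac{16}{315}\,\big\langle5n_\perp^2-n_\perp^4\big\rangle_{\hat{\bm k}}\;\lambda^2,\qquad\lambda\ll1 .
\end{equation}
In a spherical trap $\langle n_\perp^2\rangle=2/3$ and $\langle n_\perp^4\rangle=8/15$, so that $h\simeq32\lambda^2/225$.

\end{document}
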